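\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\scw}{scw}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{On the largest screewidth of a graph of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the divisorial gonality of a graph with its screewidth, an invariant defined through tree-cut decompositions. Both are upper bounds for the scramble number, and Cenek et al.\ asked whether screewidth is always at most gonality. We show that the answer is no, and we find the true relationship between the two: the largest screewidth of a graph of gonality at most $k$ is $\frac{3}{16}k^2+O(k)$. The extremal graphs are simple, and are built by twice modifying a Cartesian product with a star.
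\end{abstract}

\section{Introduction}

The divisor theory of Baker and Norine \cite{bn} attaches to a finite graph many of the invariants of an algebraic curve. Among the most studied is the \emph{gonality} $\gon(G)$. It is the least number of chips that can be placed on $G$ so that chip-firing moves can bring a chip to any chosen vertex, leaving no vertex in debt.

Computing gonality is NP-hard \cite{gsw}, and lower bounds usually come from structural graph theory. Van Dobben de Bruyn and Gijswijt \cite{vddbg} proved that the treewidth $\tw(G)$ is such a bound, and \cite{bdgs} shows how to convert a divisor of positive rank into a tree decomposition. Harp, Jackson, Jensen and Speeter \cite{hjjs} then found a stronger bound, the \emph{scramble number} $\sn(G)$. To estimate the scramble number from above, Cenek et al.\ \cite{scree} introduced the \emph{screewidth} $\scw(G)$. Roughly, a graph has small screewidth if it can be drawn inside a thickened tree so that each part of the tree meets few vertices and edges. These invariants satisfy
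\[\tw(G)\leq\sn(G)\leq\gon(G)\qquad\text{and}\qquad\sn(G)\leq\scw(G),\]
which leaves one comparison undecided.

\begin{question}[\cite{scree}]\label{question:main}
Does every connected graph $G$ satisfy $\scw(G)\leq\gon(G)$?
\end{question}

A positive answer would strengthen the bounds of \cite{vddbg} and \cite{hjjs} at once. We prove that the answer is negative, and we determine, up to a lower order term, how large screewidth can be.

\begin{theorem}\label{theorem:main}
Let $k$ be a positive integer.
\begin{enumerate}[(i)]
\item If $k\geq 19$, there is a simple graph $G_k$ with
\[\gon(G_k)\leq k\qquad\text{and}\qquad\scw(G_k)\geq\tfrac{3}{16}(k-10)^2.\]
\item Every graph $G$ with $\gon(G)\leq k$ satisfies
\[\scw(G)\leq\tfrac{3}{16}k^2+7k.\]
\end{enumerate}
\end{theorem}

So screewidth does bound gonality from below, in the form
\[\gon(G)\geq\frac{4}{\sqrt3}\sqrt{\scw(G)}-19,\]
and neither the square root nor the constant $4/\sqrt3$ can be improved.

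Our examples resemble a construction of Aidun and Morrison \cite{am}. They bound the gonality of a Cartesian product by repeating a winning divisor of one factor in every layer, and then firing whole copies of the other factor. When the first factor is a star, this carries one supply of chips to any one of many copies of a graph $F$. Our observation is that a clique may be added across those copies at a price of one chip per vertex, although a tree-cut decomposition has to accommodate all of its edges.

To make this precise, let $F$ be a graph, $v$ a vertex of $F$, and $E$ a nonzero effective divisor on $F$. Take disjoint copies $F_1,\ldots,F_n$ of $F$, and write $w_i$ and $E_i$ for the copies in $F_i$ of a vertex $w$ and of $E$. Add a vertex $z$, the \emph{hub}, joined to each $w_i$ by $E(w)$ edges. Then join every two of $v_1,\ldots,v_n$ by an edge, and call the result $F[v,E,n]$. If $E$ has one chip on each vertex, this is the product $K_{1,n}\cart F$ with its central copy of $F$ contracted and with a clique added in the layer of $v$.

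\begin{proposition}\label{prop:lift}
On the graph $F[v,E,n]$, for each $i$ we have
\[\deg(E)\,(z)+(v_1)+\cdots+(v_n)\;\sim\;E_i+n\,(v_i).\]
In particular, if $E$ has a chip on every vertex of $F$ other than $v$, then $\gon(F[v,E,n])\leq\deg(E)+n$.
\end{proposition}

One use of this construction already answers Question \ref{question:main}. Let $F$ consist of two vertices $v$ and $w$ joined by six edges. Then $F[v,(w),4]$ has nine vertices and gonality at most $5$, while Example \ref{example:small} shows that its screewidth is $6$. The graphs $G_k$ come from using the construction twice.

Section \ref{section:background} contains the definitions and the proof of Proposition \ref{prop:lift}. Section \ref{section:examples} constructs the graphs $G_k$ and proves Theorem \ref{theorem:main}(i). In Section \ref{section:splitting} we show how a single divisor of positive rank breaks a graph into manageable parts, and in Section \ref{section:upper} we apply this recursively to prove Theorem \ref{theorem:main}(ii).

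\section{Background and a bound on gonality}\label{section:background}

This section fixes our notation for divisors and tree-cut decompositions, and proves Proposition \ref{prop:lift}.

Graphs are finite and loopless, may have multiple edges, and are connected unless we say otherwise. Let $V=V(G)$. For disjoint $A,B\subseteq V$ we write $e(A,B)$ for the number of edges between $A$ and $B$. The \emph{boundary} of $A$ is the number $\partial(A)=e(A,V\setminus A)$.

A \emph{divisor} $D=\sum_v D(v)(v)$ assigns an integer number of chips to each vertex. We put $D(A)=\sum_{v\in A}D(v)$ and $\deg(D)=D(V)$. The divisor is \emph{effective} if every $D(v)$ is nonnegative, and a vertex is \emph{chipless} if $D(v)=0$. Given $f\colon V\to\mathbb{Z}$, firing each vertex $v$ exactly $f(v)$ times turns $D$ into $D-Lf$, where
\[(Lf)(v)=\sum_{\text{edges }vw}\bigl(f(v)-f(w)\bigr).\]
We then write $D\sim D-Lf$. Since $G$ is connected, $Lf$ determines $f$ up to an additive constant. A divisor has \emph{positive rank} if, for every vertex, it is equivalent to an effective divisor with a chip on that vertex. The gonality of $G$ is the least degree of a divisor of positive rank.

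Let $D$ be effective. A set $A$ \emph{can fire} at $D$ if $e(v,V\setminus A)\leq D(v)$ for all $v\in A$. A set $B$ \emph{can borrow} at $D$ if its complement can fire, that is, if
\begin{equation}\label{eq:borrow}
e(v,B)\leq D(v)\qquad\text{for all }v\notin B.
\end{equation}
Such a set has $\partial(B)\leq\deg(D)$. It also has the following property, which we use often:
\begin{equation}\label{eq:absorb}
\text{$B$ contains every connected set of chipless vertices that meets $B$ or has a neighbor in $B$.}
\end{equation}
We write $\cB(D)$ for the family of all sets $B\neq V$ that can borrow at $D$. The next facts are standard.

\begin{lemma}\label{lemma:basic}
Let $D$ be an effective divisor of positive rank.
\begin{enumerate}[(a)]
\item If $D-Lf$ is effective, then the set of vertices where $f$ is not maximal belongs to $\cB(D)$.
\item Every chipless vertex lies in a member of $\cB(D)$.
\item For each vertex $u$ there is an effective divisor $D_u\sim D$ such that no member of $\cB(D_u)$ contains $u$.
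\end{enumerate}
\end{lemma}

\begin{proof}
For (a), call the set $B$. If $v\notin B$, then $e(v,B)\leq(Lf)(v)\leq D(v)$. For (b), let $q$ be chipless, and choose $f$ so that $D-Lf$ is effective with a chip on $q$. Then $(Lf)(q)<0$, so $f$ is not maximal at $q$, and (a) applies. For (c), take the $u$-reduced divisor equivalent to $D$ \cite[Section 3.1]{bn}. It is effective because $D$ is, and by definition no nonempty set avoiding $u$ can fire at it.
\end{proof}

We turn to screewidth, following \cite{scree}; the underlying decompositions are those of Wollan \cite{wollan}. A \emph{tree-cut decomposition} of $G$ is a tree $T$ together with pairwise disjoint, possibly empty sets $X_b\subseteq V$, one for each vertex $b$ of $T$, whose union is $V$. The vertices and edges of $T$ are called \emph{nodes} and \emph{links}, and the sets $X_b$ are called \emph{bags}. Each component of $T-b$ gives a \emph{branch} at $b$, namely the union of its bags. An edge of $G$ \emph{tunnels} through $b$ if its ends lie in different branches at $b$.
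\begin{itemize}
\item The width of a link is the number of edges of $G$ whose ends lie in bags on opposite sides of the link.
\item The width of a node $b$ is $|X_b|$ plus the number of edges that tunnel through $b$.
\end{itemize}
The width of the decomposition is the largest width of a link or node, and $\scw(G)$ is the least width of a tree-cut decomposition of $G$.

\begin{proof}[Proof of Proposition \ref{prop:lift}]
As in \cite{am}, we fire whole copies of $F$. Fire $z$ and every $F_j$ with $j\neq i$. Chips move only along the edges entering $F_i$. The hub sends $E(w)$ chips to each $w_i$, which uses its $\deg(E)$ chips, and each $v_j$ with $j\neq i$ sends its chip to $v_i$. The result is $E_i+n(v_i)$. If $E$ has a chip on every vertex other than $v$, this divisor has a chip on every vertex of $F_i$. The original divisor has a chip on $z$, so it has positive rank.
\end{proof}

\section{Graphs with large screewidth}\label{section:examples}

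Here we prove Theorem \ref{theorem:main}(i). The small graph from the introduction shows the mechanism: a vertex of a clique is tied so tightly to other vertices that it becomes expensive to keep in a bag.

\begin{example}\label{example:small}
Let $G=F[v,(w),4]$, where $F$ has two vertices $v,w$ joined by six edges. Proposition \ref{prop:lift} gives $\gon(G)\leq5$. Suppose that $G$ has a tree-cut decomposition of width at most $5$. Then $v_i$ and $w_i$ share a bag for each $i$. Every two of the five sets $\{z\},F_1,\ldots,F_4$ are joined by exactly one edge, so a link separating two of them from the other three would have width $6$. We may therefore orient each link towards a side containing at least four of them. At a sink $b$ of this orientation, each branch contains at most one of the five sets. If $X_b$ contains $0,1,2,3,4$ or $5$ of them, then the width of $b$ is at least
\[0+10,\quad 1+6,\quad 3+3,\quad 5+1,\quad 7\quad\text{or}\quad 9,\]
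respectively. This is a contradiction. A star with central bag $\{z\}\cup F_1$ and leaves $F_2,F_3,F_4$ has width $6$, so $\scw(G)=6>\gon(G)$.
\end{example}

For the rest of the section fix $k\geq19$, and set
\[\sigma=\left\lfloor\frac{k-7}{4}\right\rfloor,\qquad t=\sigma+6,\qquad m=k-t-1.\]
Then $\sigma\geq3$ and $3\sigma\leq m\leq3\sigma+3$, so that $\sigma<t\leq m\leq3t$. We build $G_k$ in three steps.
\begin{itemize}
\item The graph $P$ has \emph{spine vertices} $x_0,\ldots,x_m$.Consecutive spine vertices are joined by $k^2$ internally disjoint paths of length two.
\item The \emph{block} is $H=P[x_0,\,(x_1)+\cdots+(x_m),\,t]$. We call its hub $u$, and we call its copies of $x_0$ the \emph{ports} $y_1,\ldots,y_t$.
\item Finally, $G_k=H[u,\,(y_1)+\cdots+(y_t),\,m]$. We call its hub $z$, its blocks $H_1,\ldots,H_m$, and their hubs $u_1,\ldots,u_m$.
\end{itemize}
Thus the $u_i$ form a clique, the ports of each block form a clique, and $z$ is adjacent to all the ports and to nothing else. The graph $G_k$ is simple.

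\begin{lemma}\label{lemma:gonality}
We have $\gon(G_k)\leq k$.
\end{lemma}

\begin{proof}
Let $D=(t+1)(z)+(u_1)+\cdots+(u_m)$, which has degree $k$. Fix a block $H_i$ and a copy of $P$ inside it. By Proposition \ref{prop:lift}, $D$ is equivalent to the divisor with one chip on $z$, with $m$ chips on $u_i$, and with one chip on each port of $H_i$. At this divisor our copy of $P$ can borrow, since it has $m$ edges to $u_i$, one edge to each of the other ports of $H_i$, and one edge to $z$. After it borrows, each of its spine vertices has a chip. Any other vertex of this copy can then borrow from its two neighbors. Hence $D$ has positive rank.
\end{proof}

The lower bound on screewidth uses the following count once for each of the two levels of the construction.

\begin{lemma}\label{lemma:clique}
Let $(n,a)$ be $(t,m)$ or $(m,t)$. Suppose that $G_k$ contains a clique $v_1,\ldots,v_n$, another vertex $h$, and $a$ paths from each $v_i$ to $h$, where all $na$ paths are edge-disjoint and use no edge of the clique. Consider a tree-cut decomposition of width less than $3\sigma^2$. Let $b$ be the node with $h\in X_b$, and suppose that $X_b$ contains exactly $\beta$ of the $v_i$. Then at least
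\[\tfrac12n(n-\sigma)-\beta n\]
edges of the clique tunnel through $b$.
\end{lemma}

\begin{proof}
Suppose a branch at $b$ contains $s$ of the $v_i$. The link joining it to $b$ is crossed by $s(n-s)$ edges of the clique and by $sa$ of the paths, so it has width at least $s(m+t-s)$. Since $a>\sigma$, we have $s\leq n\leq m+t-\sigma-1$. If $s\geq\sigma+1$, concavity gives
\[s(m+t-s)\geq(\sigma+1)(m+t-\sigma-1)\geq(\sigma+1)(3\sigma+5)>3\sigma^2,\]
which is impossible. So each branch contains at most $\sigma$ of the $v_i$. Each of the $n-\beta$ vertices $v_i$ outside $X_b$ is therefore on at least $n-\beta-\sigma$ tunneling edges of the clique. The number of such edges is at least
\[\tfrac12(n-\beta)(n-\beta-\sigma)\geq\tfrac12n(n-\sigma)-\beta n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(i)]
We have $\gon(G_k)\leq k$ by Lemma \ref{lemma:gonality}. Since $\sigma\geq(k-10)/4$, it suffices to show that $\scw(G_k)\geq3\sigma^2$. Suppose there is a decomposition of smaller width, and let $b$ be the node with $z\in X_b$. The spine vertices of any one copy of $P$ share a bag, since otherwise some link would have width at least $k^2$.

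Define the \emph{cost} of a block to be the number of its vertices in $X_b$, plus the number of edges inside it that tunnel through $b$. We claim that if $u_i\in X_b$, then $H_i$ has cost at least $m$. Each port of $H_i$ has $m$ edge-disjoint paths to $u_i$ through its own copy of $P$, one leaving that copy at each of $x_1,\ldots,x_m$. So Lemma \ref{lemma:clique} applies to these ports, with $h=u_i$ and $(n,a)=(t,m)$. A port in $X_b$ accounts for $m+1$ spine vertices in $X_b$. If there are $\beta$ such ports, the cost of $H_i$ is thus at least
\[\beta(m+1)+\tfrac12t(t-\sigma)-\beta t\;\geq\;3t\;\geq\;m.\]

Now apply Lemma \ref{lemma:clique} to $u_1,\ldots,u_m$, with $h=z$ and $(n,a)=(m,t)$. For the paths from $u_i$ to $z$, take one through each copy of $P$ in $H_i$. Say that $\gamma$ of the $u_i$ lie in $X_b$. The blocks are disjoint, and no edge $u_iu_j$ lies inside a block, so the width of $b$ is at least
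\[\gamma m+\tfrac12m(m-\sigma)-\gamma m\;\geq\;3\sigma^2.\]
This contradiction completes the proof.
\end{proof}

\section{Splitting a graph along a divisor}\label{section:splitting}

We now begin the proof of the upper bound. Our aim in this section is to extract from one divisor the data needed for one node of a decomposition: a bag, its branches, and a division of each branch into parts with small boundary. We start with a greedy procedure.

\begin{lemma}\label{lemma:greedy}
Let $H$ be a graph, not necessarily connected, and let $D$ be an effective divisor on $H$ of degree at most $k$. Let $\cB$ be a family of sets that can borrow at $D$, such that every chipless vertex lies in a member of $\cB$. Let $Q$ be the set of vertices that lie in no member, so that $|Q|\leq D(Q)$. Then $V(H)\setminus Q$ has a partition into \emph{pieces} and \emph{pockets}, each contained in a member of $\cB$, with the following properties.
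\begin{enumerate}[(a)]
\item A pocket has no chips, all edges leaving it end in $Q$, and its boundary is at most $k$.
\item A piece has at least one chip, and distinct pieces $P,P'$ satisfy $e(P,P')\leq\min\{D(P),D(P')\}$.
\item A union of $s$ pieces holding $c$ chips in total has boundary at most $s(k-c)$, which is at most $s(k-s)$.
\item The union $Y$ of the pieces with at least two chips is a union of members of $\cB$, and $D(B\setminus Y)\leq1$ for all $B\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Having chosen $B_1,\ldots,B_{j-1}\in\cB$, choose $B_j\in\cB$ so that
\[P_j=B_j\setminus(B_1\cup\cdots\cup B_{j-1})\]
has as many chips as possible. Stop when no choice gives a chip. The sets $P_1,\ldots,P_n$ obtained are the pieces, and $D(P_1)\geq\cdots\geq D(P_n)\geq1$. Property (d) is immediate from the greedy rule. If $i<j$, then $P_j$ is disjoint from $B_i$, so \eqref{eq:borrow} gives $e(P_i,P_j)\leq D(P_j)$. This proves (b). In the same way $e(P_i,Q)\leq D(Q)$. So each piece in a union as in (c) sends at most $k-c$ edges out of that union, and (c) follows.

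The pockets are the components of $H-(Q\cup B_1\cup\cdots\cup B_n)$. They are chipless by the stopping rule. By \eqref{eq:absorb}, a pocket has no neighbor in any $B_j$, and it is contained in some member of $\cB$. That member is disjoint from $Q$, so the boundary of the pocket is at most $D(Q)\leq k$.
\end{proof}

The constant in our theorem arises from the elementary inequalities
\begin{equation}\label{eq:quarter}
s(k-s)\leq\tfrac{3}{16}k^2\quad\text{for }s\leq\tfrac k4,\qquad\qquad
s(k-s)\leq\tfrac{3}{16}k^2+\tfrac k2\quad\text{for }s\leq\tfrac k4+1.
\end{equation}
In the next proof we use one strategy if $Q$ holds at least a quarter of the chips, and another if it holds fewer. The graphs $G_k$ lie essentially at the threshold between the two.

\begin{proposition}\label{prop:split}
Let $D$ be an effective divisor of degree $k$ and positive rank on $G$. Then $V$ is a disjoint union $Z\cup S_1\cup\cdots\cup S_q$, and each $S_i$ has a partition into \emph{cells}, such that:
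\begin{enumerate}[(a)]
\item $|Z|+\sum_{i<j}e(S_i,S_j)\leq\frac{3}{16}k^2+k$;
\item every union of cells from a single $S_i$ has boundary at most $\frac{3}{16}k^2+k$;
\item every cell has boundary at most $2k$ and is contained in a member of $\cB(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:basic}(b), we may apply Lemma \ref{lemma:greedy} to $G$, $D$ and $\cB(D)$. Let $Q$ and $Y$ be as in that lemma, and put $\tau=D(Q)$.

\medskip\noindent\textbf{Case 1}: Suppose $\tau\geq k/4$. The pieces hold at most $3k/4$ chips, so we can sort them into three groups of at most $\lceil k/4\rceil$ pieces each. Let $Z=Q$, and let $S_1,S_2,S_3$ be the unions of the three groups, with the pieces as cells. Let each pocket be a further set $S_i$ with a single cell. Properties (b) and (c) follow from Lemma \ref{lemma:greedy} and \eqref{eq:quarter}. For $i<j\leq3$, Lemma \ref{lemma:greedy}(b) gives $e(S_i,S_j)\leq D(S_i)D(S_j)$. Pockets are joined only to $Z$, so
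\[\sum_{i<j}e(S_i,S_j)\leq\tfrac13\bigl(D(S_1)+D(S_2)+D(S_3)\bigr)^2\leq\tfrac{3}{16}k^2.\]
As $|Z|\leq k$, property (a) holds.

\medskip\noindent\textbf{Case 2}: Suppose $\tau<k/4$. Our first set $S_i$ is $Y$, with its pieces as cells. A union of $s$ of these cells has boundary at most $s(k-2s)\leq k^2/8$, so they satisfy (b) and (c).

Let $U$ be the set of vertices outside $Q\cup Y$ that have a chip. By Lemma \ref{lemma:greedy}(d), each of them has exactly one chip, and no member of $\cB(D)$ contains two of them. Also $|U|\leq k-\tau$. Let $C$ be a component of $G-(Q\cup Y\cup U)$. It is chipless, so by \eqref{eq:absorb} it has no neighbor in $Y$ and it lies in a member of $\cB(D)$. In particular $e(C,Q)\leq\tau$. Say that $C$ is \emph{tied} to $u\in U$ if $e(u,C)\geq2$. If $C$ is tied to no vertex, then $\partial(C)\leq\tau+|U|\leq k$, and we let $C$ be a set $S_i$ with a single cell.

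Suppose instead that $C$ is tied to $u$. By \eqref{eq:borrow}, every member of $\cB(D)$ containing $C$ contains $u$. If $C$ had a second neighbor $u'\in U$, then a member containing $u'$ would contain $C$ by \eqref{eq:absorb}, and hence also $u$, which is impossible. So $u$ is the only neighbor of $C$ in $U$.

For $u\in U$, let $A_u$ be the union of the components tied to $u$. All edges leaving $A_u$ end in $Q\cup\{u\}$. Any member of $\cB(D)$ containing $u$ contains $A_u$, so $e(A_u,Q)\leq\tau$. Let $D_u=D-Lf$ be as in Lemma \ref{lemma:basic}(c). We claim that
\begin{equation}\label{eq:feed}
D_u(A_u)\leq\tau.
\end{equation}
By Lemma \ref{lemma:basic}(a) and the definition of $Q$, the function $f$ is maximal at every vertex of $Q$. The same lemma, applied to $D=D_u-L(-f)$, shows that $f$ is minimal at $u$. So in passing from $D$ to $D_u$, no chip moves from $u$ into $A_u$. No chip moves into a vertex of $Q$ either, so $Q$ sends out at most the $\tau$ chips it started with. Since $D(A_u)=0$, this proves \eqref{eq:feed}.

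Now apply Lemma \ref{lemma:greedy} again, to the subgraph induced on $A_u\cup\{u\}$, the restriction of $D_u$, and the family of sets $B\cap(A_u\cup\{u\})$ with $B\in\cB(D_u)$. These sets can borrow in the subgraph, and they cover its chipless vertices. We obtain a set $Q_u$, which contains $u$ by the choice of $D_u$, and a partition of $A_u\setminus Q_u$ into new pieces and pockets. By \eqref{eq:feed}, we have $|Q_u|\leq\tau+1$, and there are at most $\tau$ new pieces.

Let the union of the new pieces be one set $S_i$, with those pieces as cells, and let each new pocket be a set $S_i$ with a single cell. All these cells lie in $A_u$, and so in a member of $\cB(D)$. The boundary in $G$ of a subset of $A_u$ exceeds its boundary in the subgraph by at most $e(A_u,Q)\leq\tau$. Each cell therefore has boundary at most $k+\tau$, and each union of new pieces has boundary at most $\tau(k-\tau)+\tau$. Since $\tau\leq\tau(k-\tau)\leq\frac3{16}k^2$, properties (b) and (c) hold.

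The vertices not yet placed form the set $Z=Q\cup\bigcup_{u\in U}Q_u$. By construction, every edge leaving one of the $S_i$ ends in $Z$. Finally,
\[|Z|\leq\tau+(k-\tau)(\tau+1)=\tau(k-\tau)+k\leq\tfrac3{16}k^2+k,\]
which proves (a).
\end{proof}

\section{The upper bound on screewidth}\label{section:upper}

We now assemble a decomposition by applying Proposition \ref{prop:split} repeatedly, with a different divisor from the same class at each stage. The recursion, in which one splits a set so as to balance its boundary, follows a familiar pattern from the work of Robertson and Seymour \cite{rs}.

Throughout this section, $D_0$ is an effective divisor of degree $k$ and positive rank on $G$, and
\[W=\tfrac3{16}k^2+7k.\]
Call a set $R\subseteq V$ \emph{good} if $G$ has a tree-cut decomposition with a distinguished leaf whose bag is $V\setminus R$, such that every link and every other node has width at most $W$. The empty set is good, and if $V$ is good then $\scw(G)\leq W$.

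\begin{lemma}\label{lemma:glue}
Suppose $R$ is a disjoint union $Z\cup R_1\cup\cdots\cup R_q$, where $q\geq0$ and each $R_i$ is good. If
\[|Z|+\sum_{i<j}e(R_i,R_j)+\partial(R)\leq W,\]
then $R$ is good.
\end{lemma}

\begin{proof}
Take a node $b$ with bag $Z$, joined to a leaf with bag $V\setminus R$. Attach the decomposition for each $R_i$, with $b$ in place of its distinguished leaf. The links and the remaining nodes of these decompositions keep their widths. The new link has width $\partial(R)$, and the width of $b$ is at most the displayed sum.
\end{proof}

For a fixed set $R$, define the \emph{weight} of $A\subseteq V$ by $\mu(A)=e(A\cap R,V\setminus R)$. Weight is additive, the total weight is $\mu(V)=\partial(R)$, and
\begin{equation}\label{eq:restrict}
\partial(A\cap R)\leq\partial(A)+\mu(A).
\end{equation}
The following lemma selects the divisor to be used for $R$. Its extremal choice is in the spirit of the arguments for brambles and scrambles in \cite{vddbg,hjjs}.

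\begin{lemma}\label{lemma:center}
Suppose that $\partial(R)>3k$, and that every set $A$ with $\partial(A)\leq k$ has $\mu(A)<k$ or $\mu(V\setminus A)<k$. Then there is an effective divisor $D\sim D_0$ such that $\mu(B)<k$ for all $B\in\cB(D)$.
\end{lemma}

\begin{proof}
Consider the functions $f\colon V\to\mathbb{Z}_{\geq0}$ such that $D_0-Lf$ is effective and the support of $f$ has weight less than $k$. The zero function is one of them. Each vanishes somewhere, and so is determined by the effective divisor $D_0-Lf$ of degree $k$. There are therefore only finitely many. Choose one with $\sum_vf(v)$ as large as possible, and let $D=D_0-Lf$.

Suppose that some $B\in\cB(D)$ has $\mu(B)\geq k$. Since $\partial(B)\leq k$, the nonempty set $V\setminus B$ has weight less than $k$. Let $g$ be obtained from $f$ by adding $1$ on $V\setminus B$, so that $D'=D_0-Lg$ is effective. The support $A$ of $g$ has weight less than $2k$, and hence $\mu(V\setminus A)>k$. In particular $g$ vanishes somewhere, so $A$ is the set where $-g$ is not maximal. Lemma \ref{lemma:basic}(a), applied to $D_0=D'-L(-g)$, shows that $A\in\cB(D')$, and so $\partial(A)\leq k$. Our hypothesis now gives $\mu(A)<k$, contradicting the choice of $f$.
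\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(ii)]
Since $\gon(G)\leq k$, a divisor $D_0$ as above exists. We show by induction on $|R|$ that every set $R$ with $\partial(R)\leq4k$ is good. The theorem follows by taking $R=V$. Let $R$ be nonempty. Say that a set $A$ \emph{divides} $R$ if $\partial(A)\leq k$ and the sets $R\cap A$ and $R\setminus A$ are both nonempty, with boundary at most $4k$.

\medskip\noindent\textbf{Case 1}: Some set $A$ divides $R$. Then $R\cap A$ and $R\setminus A$ are good by induction, and at most $k$ edges join them. Lemma \ref{lemma:glue} applies with $Z=\emptyset$.

\medskip\noindent\textbf{Case 2}: No set divides $R$, and $\partial(R)\leq3k$. Choose $u\in R$, and let $D_u\sim D_0$ be as in Lemma \ref{lemma:basic}(c). If some $v\in R$ were chipless in $D_u$, then a member of $\cB(D_u)$ would contain $v$ but not $u$. By \eqref{eq:restrict}, this member would divide $R$. So $D_u$ has a chip on every vertex of $R$, and $|R|\leq k$. Lemma \ref{lemma:glue} applies with $Z=R$.

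\medskip\noindent\textbf{Case 3}: No set divides $R$, and $\partial(R)>3k$. Suppose a set $A$ with $\partial(A)\leq k$ had both $\mu(A)\geq k$ and $\mu(V\setminus A)\geq k$. Both weights would then be at most $3k$, so $A$ would divide $R$ by \eqref{eq:restrict}. Hence Lemma \ref{lemma:center} applies. Let $D$ be the divisor it provides, and let $Z,S_1,\ldots,S_q$ and the cells be given by Proposition \ref{prop:split} for $D$.

Each cell $C$ lies in a member of $\cB(D)$, so $\mu(C)<k<\mu(R)$. Thus $C\cap R$ is a proper subset of $R$, and $\partial(C\cap R)\leq3k$ by \eqref{eq:restrict}. By induction, $C\cap R$ is good.

Next fix $i$, list the cells of $S_i$ as $C_1,\ldots,C_p$, and put $R_j=(C_1\cup\cdots\cup C_j)\cap R$. Proposition \ref{prop:split} and \eqref{eq:restrict} give
\[e(R_{j-1},C_j\cap R)+\partial(R_j)\leq2k+\left(\tfrac3{16}k^2+k\right)+4k=W.\]
Starting from $R_0=\emptyset$, Lemma \ref{lemma:glue} shows in turn that $R_1,\ldots,R_p$ are good. So $S_i\cap R$ is good.

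Finally, $R$ is the disjoint union of $Z\cap R$ and the good sets $S_i\cap R$, and
\[|Z\cap R|+\sum_{i<j}e(S_i\cap R,S_j\cap R)+\partial(R)\leq\left(\tfrac3{16}k^2+k\right)+4k\leq W.\]
By Lemma \ref{lemma:glue}, $R$ is good.
\end{proof}

Since $\frac3{16}k^2+7k\leq\frac3{16}(k+19)^2$, we obtain the lower bound on gonality stated in the introduction.

We mention two further consequences. First, $\sn(G_k)\leq\gon(G_k)\leq k$ by \cite{hjjs}, so screewidth is not bounded by a linear function of the scramble number either. Second, the quadratic gap persists among nontrivial Cartesian products. The bound $\gon(G\cart H)\leq\gon(G)\,|V(H)|$ of \cite{am} gives $\gon(G_k\cart K_2)\leq2k$. On the other hand, restricting a decomposition to one copy of $G_k$ shows that $\scw(G_k\cart K_2)\geq\scw(G_k)$.

We have not determined the linear term in Theorem \ref{theorem:main}. Nor do we know whether a graph of gonality at most $4$ can have screewidth larger than its gonality.

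\end{document}
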